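\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem*{myass}{Assumption}
\theoremstyle{remark}
\newtheorem{mybem}[mydef]{Remark}
\theoremstyle{plain}
\newtheorem{mysen}[mydef]{Theorem}
\newtheorem{mylem}[mydef]{Lemma}
\newtheorem*{myclaim}{Claim}
\newtheorem*{mysenx}{Theorem}
\newtheorem*{mycorx}{Corollary}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\stem}{stem}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\On}{On}

\newcommand{\dC}{\mathbb{C}}
\newcommand{\dM}{\mathbb{M}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\uhr}{\mathbin{\upharpoonright}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
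\newcommand{\AP}{\mathsf{AP}}

\title[Total Failure of Approachability at All Singulars]{Total Failure of Approachability at Successors of Singulars of Every Cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From a proper class of supercompact cardinals we obtain a model of $\ZFC+\GCH$ in which, for every singular cardinal $\delta$ and every regular $\mu$ with $\cf(\delta)<\mu<\delta$, stationarily many points of cofinality $\mu$ in $\delta^+$ are not approachable. This range of $\mu$ is optimal. The result extends a theorem of Jakob, who treated singular cardinals of countable cofinality, and a theorem of Jakob and Poveda, who obtained unboundedly many $\mu$ for each $\delta$.
\end{abstract}

\maketitle

Forcing gives a great deal of control over regular cardinals and their successors. At singular cardinals $\ZFC$ has more to say, and it says the most when the cofinality is uncountable. For instance, by Silver's theorem $\GCH$ cannot fail for the first time at $\aleph_{\omega_1}$, while by work of Magidor it can do so at $\aleph_\omega$. So when an independence result is known at all singular cardinals of countable cofinality, it is a real question whether it can hold at all singular cardinals.

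We settle this question for Shelah's approachability ideal \cite{Sh79}. Write $E^\lambda_\mu$ for the set of ordinals below $\lambda$ of cofinality $\mu$, and let $\delta$ be singular. Shelah proved that $E^{\delta^+}_\mu\in I[\delta^+]$ for all regular $\mu\leq\cf(\delta)$, and that consistently $E^{\aleph_{\omega+1}}_{\aleph_1}\notin I[\aleph_{\omega+1}]$ (see \cite{Ei10}). Cofinalities above $\cf(\delta)^+$ at small cardinals were reached only recently. Jakob and Levine \cite{JL25} forced $E^{\aleph_{\omega+1}}_{\aleph_n}\notin I[\aleph_{\omega+1}]$ for any one prescribed $n\geq1$, and Jakob and Poveda \cite{JP25} did the same for any one prescribed singular $\aleph_\gamma$ and regular $\mu\in(\cf(\gamma),\aleph_\gamma)$. There are also two global results, both from a proper class of supercompact cardinals. In the model of Jakob \cite{Ja25}, $E^{\delta^+}_\mu\notin I[\delta^+]$ for \emph{all} regular $\mu\in(\cf(\delta),\delta)$, provided that $\cf(\delta)=\omega$. In the model of Jakob and Poveda \cite[Theorem B]{JP25}, \emph{all} singular $\delta$ are covered, but the conclusion is obtained only for unboundedly many regular $\mu<\delta$.

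We remove both restrictions, using the same large cardinal hypothesis.

\begin{mysenx}
Suppose that there is a proper class of supercompact cardinals. Then there is a class forcing extension satisfying $\ZFC+\GCH$ in which $E^{\delta^+}_\mu\notin I[\delta^+]$ for every singular cardinal $\delta$ and every regular cardinal $\mu$ with $\cf(\delta)<\mu<\delta$.
\end{mysenx}

By Shelah's result on $\mu\leq\cf(\delta)$, no further pair $(\delta,\mu)$ can be added. In fact, in our model a whole cofinality is approachable only when a counting argument makes it so.

\begin{mycorx}
In the model of the Theorem, for all infinite regular cardinals $\mu<\lambda$,
$$E^\lambda_\mu\in I[\lambda]\quad\text{if and only if}\quad|\xi|^{<\mu}<\lambda\text{ for all }\xi<\lambda.$$
\end{mycorx}

The general plan is that of \cite{Ja25}. For each $\mu$, a supercompact cardinal $\kappa$ is turned into $\mu^+$ by an iteration of Prikry-type forcings guided by a Laver function. To handle a singular $\delta>\kappa$, one needs an iterand which does two things. It must give $\delta^+$ cofinality $\mu$ without making it approachable. It must also add a generic filter for the direct extension order of the part of the iteration between $\kappa$ and $\delta$, since this filter yields the master condition that keeps the non-approachable points stationary. In \cite{Ja25} a closed forcing takes care of the second task, and the first is then done by a Namba forcing built from ideals in the resulting extension.

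Our new ingredient is a poset which serves both purposes at once and uses no ideals. Like the poset of \cite{JP25}, it is a Magidor product of one-point Prikry forcings. However, it is built from actual ultrafilters, and each coordinate carries a side poset, which in the application is a block of the remaining iteration. An unused coordinate holds a function from a measure one set into the side poset, as in Prikry forcing with interleaved collapses \cite{Ma77}. We show that the ultrapower of each block projects back onto the block, and that the product therefore adds a generic filter for the full support product of all blocks. Moreover, our iterands never lower a cofinality from at least $\mu$ to below $\mu$. This ensures that the final cofinality of $\delta$ is already known when $\mu$ is treated. Although we borrow ideas from \cite{JL25,Ja25,JP25}, the proof does not depend on any result of these papers.

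Section 1 collects the preliminaries, and Section 2 treats iterations of Prikry-type forcings. The product with side posets is introduced in Section 3, and in Section 4 we use it to collapse $\delta^+$ without making it approachable. Section 5 defines the class iteration, and Section 6 proves the Theorem.

\section{Preliminaries}

We assume familiarity with forcing and with lifting elementary embeddings, as presented in \cite{Je03} and \cite{Cu10}.

\subsection{Approachability and Colorings}\hfill

\begin{mydef}
Let $\lambda$ be regular and uncountable. A set $S\subseteq\lambda$ belongs to $I[\lambda]$ if there are a club $C\subseteq\lambda$ and a sequence $(x_\xi)_{\xi<\lambda}$ of bounded subsets of $\lambda$ such that every $\gamma\in S\cap C$ has an unbounded subset $A$ of order-type $\cf(\gamma)$ with $A\cap\beta\in\{x_\xi\;|\;\xi<\gamma\}$ for all $\beta<\gamma$. We write $\AP_\delta$ for the statement $\delta^+\in I[\delta^+]$.
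\end{mydef}

\begin{mydef}
Let $\theta$ be an infinite regular cardinal, $\lambda$ an ordinal and $d\colon[\lambda]^2\to\theta$. For $k<\theta$ and $\beta<\lambda$, put $D_k(\beta):=\{\alpha<\beta\;|\;d(\alpha,\beta)\leq k\}$.
\begin{enumerate}
\item $d$ is \emph{subadditive} if $d(\alpha,\gamma)\leq\max\{d(\alpha,\beta),d(\beta,\gamma)\}$ whenever $\alpha<\beta<\gamma$.
\item If $\lambda=\delta^+$ and $\theta=\cf(\delta)<\delta$, then $d$ is \emph{normal} if $\sup_{\beta<\lambda}|D_k(\beta)|<\delta$ for every $k<\theta$.
\item An ordinal $\gamma\leq\lambda$ with $\cf(\gamma)>\theta$ is \emph{$d$-approachable} if $d$ is bounded below $\theta$ on $[A]^2$ for some unbounded $A\subseteq\gamma$.
\end{enumerate}
\end{mydef}

The next lemma is due to Shelah \cite{Sh79}; see also \cite[Section 3]{Ei10}. We include the short proofs.

\begin{mylem}\label{Colorings}
Let $\delta$ be singular and $\theta=\cf(\delta)$.
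\begin{enumerate}
\item There is a normal subadditive coloring $d\colon[\delta^+]^2\to\theta$.
\item Let $d\colon[\lambda]^2\to\theta$ be subadditive, where $\lambda$ is any ordinal. If $\gamma$ is $d$-approachable, then every unbounded $B\subseteq\gamma$ has an unbounded subset on which $d$ is bounded.
\item Suppose that $\delta$ is a strong limit, $\mu\in(\theta,\delta)$ is regular, $d\colon[\delta^+]^2\to\theta$ is subadditive and $E^{\delta^+}_\mu\in I[\delta^+]$. Then there is a club in $\delta^+$ all of whose points of cofinality $\mu$ are $d$-approachable.
\end{enumerate}
\end{mylem}

\begin{proof}
(1) Let $(\delta_k)_{k<\theta}$ be an increasing sequence of infinite cardinals with limit $\delta$. Write each $\beta<\delta^+$ as an increasing union of sets $E_k(\beta)$ of size at most $\delta_k$, and define recursively $D_k(\beta):=E_k(\beta)\cup\bigcup_{\alpha\in E_k(\beta)}D_k(\alpha)$. By induction, these sets increase with $k$, they have size at most $\delta_k$, and $\alpha\in D_k(\beta)$ implies $D_k(\alpha)\subseteq D_k(\beta)$. Let $d(\alpha,\beta)$ be the least $k$ with $\alpha\in D_k(\beta)$.

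(2) Let $d$ be bounded by $k$ on the unbounded set $A\subseteq\gamma$. For $\xi<\cf(\gamma)$, choose $a_\xi<b_\xi<a'_\xi$ cofinally in $\gamma$, with $a_\xi,a'_\xi\in A$, $b_\xi\in B$, and $a'_\eta<a_\xi$ for $\eta<\xi$. A single $k'\geq k$ bounds $d(a_\xi,b_\xi)$ and $d(b_\xi,a'_\xi)$ for unboundedly many $\xi$. For two such indices, subadditivity gives $d(b_\eta,b_\xi)\leq k'$.

(3) Let $C$ and $(x_\xi)_{\xi<\delta^+}$ witness $E^{\delta^+}_\mu\in I[\delta^+]$. Since $2^{<\mu}<\delta$, club many $\gamma\in C$ have the following property: if $\xi<\gamma$, $|x_\xi|<\mu$, $y\subseteq x_\xi$, $k<\theta$ and $y\subseteq D_k(\beta)$ for some $\beta$, then there is such a $\beta$ below $\gamma$. Take such a $\gamma$ of cofinality $\mu$ and let $A$ witness its approachability. For some $k$, the set $B:=A\cap D_k(\gamma)$ is unbounded in $\gamma$, and then every proper initial segment of $B$ is contained in $D_k(\beta)$ for some $\beta<\gamma$. So we can choose an increasing sequence $(b_\xi)_{\xi<\mu}$ in $B$ and ordinals $\beta_\xi<b_\xi$ with $\{b_\eta\;|\;\eta<\xi\}\subseteq D_k(\beta_\xi)$. A single $k'\geq k$ bounds $d(\beta_\xi,b_\xi)$ for unboundedly many $\xi$, and $d$ is bounded by $k'$ on the corresponding $b_\xi$.
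\end{proof}

\subsection{Forcing and Supercompact Cardinals}\hfill

Posets may be preorders, and $q\leq p$ means that $q$ is stronger than $p$. A poset is \emph{${<}\,\mu$-directed closed} if every downward directed subset of size ${<}\,\mu$ has a lower bound. A \emph{projection} is an order-preserving map $\pi$ such that for every $t\leq\pi(p)$ there is $q\leq p$ with $\pi(q)\leq t$. The image of a generic filter under a projection generates a generic filter.

We use two classical facts. By Laver \cite{La78}, every supercompact $\kappa$ has a \emph{Laver function} $l\colon\kappa\to V_\kappa$: whenever $\chi\geq\kappa$ and $x\in H(\chi^+)$, there is a normal fine measure on $[\chi]^{<\kappa}$ whose ultrapower map $j\colon V\to M$ satisfies $j(l)(\kappa)=x$. Here $j(\kappa)>\chi$ and $M$ is closed under $\chi$-sequences. By L\'evy and Solovay \cite{LS67}, if $G$ is generic for a poset in $V_\kappa$, then this measure generates a ${<}\,\kappa$-complete ultrafilter in $V[G]$. Its ultrapower map is the lift $j\colon V[G]\to M[G]$, and $M[G]$ is closed under $\chi$-sequences in $V[G]$.

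A \emph{double poset} is a triple $(\dQ,\leq,\leq_0)$ of a set and two preorders such that $q\leq_0p$ implies $q\leq p$. We force with $\leq$, and we call $q$ a \emph{direct extension} of $p$ if $q\leq_0p$. An ordinary poset is regarded as a double poset whose two orders agree.

\begin{mydef}
Let $\dQ$ be a double poset.
\begin{enumerate}
\item Let $(Y,\preceq)$ be a nonempty preorder. $\dQ$ is \emph{directly $(Y,\preceq)$-bounding below $p$} if for every name $\tau$ for an element of $Y$ and every $q\leq p$ there are $r\leq_0q$ and $y\in Y$ with $r\Vdash\tau\preceq\check y$. We omit ``below $p$'' if this holds for all $p$.
\item Let $\mu$ be regular and uncountable. $\dQ$ is \emph{$\mu$-Prikry} if $(\dQ,\leq_0)$ is ${<}\,\mu$-directed closed and $\dQ$ is directly $(\mu,=)$-bounding.
\item $\dQ$ is \emph{$\mu$-suitable} if it is $\mu$-Prikry and every ordinal of cofinality at least $\mu$ still has cofinality at least $\mu$ after forcing with $\dQ$.
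\end{enumerate}
\end{mydef}

Being directly $(2,=)$-bounding is the Prikry property. For $(\mu,=)$ and $(\mu,\leq)$ we get the direct and the almost direct $\mu$-decidability of \cite{Ja25}. A $\mu$-Prikry poset is $\mu'$-Prikry for all regular uncountable $\mu'\leq\mu$, and an ordinary ${<}\,\mu$-directed closed poset is $\mu$-suitable.

\begin{mylem}\label{Preservation}
Let $\dQ$ be $\mu$-Prikry.
\begin{enumerate}
\item $\dQ$ adds no functions from an ordinal below $\mu$ into $\mu$. In particular, $\mu$ stays regular and gets no new bounded subsets.
\item If $\cf(\rho)\geq\mu$ and $\dQ$ is directly $(\rho,\leq)$-bounding below $p$, then $p\Vdash\cf(\check\rho)\geq\check\mu$.
\item $\dQ$ preserves stationary subsets of $\mu$.
\item Let $\theta<\mu$ and let $d\colon[\lambda]^2\to\theta$ be subadditive. If $\gamma\leq\lambda$ has cofinality $\mu$ and is not $d$-approachable, then the same is true after forcing with $\dQ$.
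\end{enumerate}
\end{mylem}

\begin{proof}
For (1) and (2), decide or bound the values of a function one at a time along a $\leq_0$-decreasing sequence, and take a lower bound.

For (3), let $S$ be stationary and let $p$ force that $\dot C$ is club in $\mu$. Build a $\leq_0$-decreasing sequence $(p_\xi)_{\xi<\mu}$ below $p$ and ordinals $c_\xi>\xi$ with $p_\xi\Vdash\check c_\xi\in\dot C$. If $\eta\in S$ is a limit ordinal closed under $\xi\mapsto c_\xi$, then $p_\eta\Vdash\check\eta\in\dot C$.

For (4), the cofinality is preserved by (1). Fix an unbounded $B\subseteq\gamma$ of order-type $\mu$. If $\gamma$ becomes $d$-approachable, then by Lemma \ref{Colorings} (2) some $p$ forces that $d$ is bounded by a fixed $k$ on an unbounded set $\dot A\subseteq B$. Build a $\leq_0$-decreasing sequence $(p_\xi)_{\xi<\mu}$ below $p$ such that $p_\xi$ decides the $\xi$th element of $\dot A$. The decided values form an unbounded subset of $B$ in the ground model on which $d$ is bounded by $k$, a contradiction.
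\end{proof}

\section{Iterating Prikry-Type Forcings}

We use Gitik's Easton-support version \cite[Section 6.3]{Gi10} of Magidor's iteration \cite{Ma76}. Call a double poset \emph{rooted} if it has an element $1$ such that $q\leq_01$ for all $q$. Adjoining a new root changes neither the generic extensions nor any of the properties defined above.

\begin{mydef}
A sequence $(\dP_\nu,\dot\dQ_\nu)_\nu$ is an \emph{Easton-support Magidor iteration} if each $\dot\dQ_\nu$ is a $\dP_\nu$-name for a rooted double poset and the posets $\dP_\eta$ are formed as follows. Call $\zeta$ a \emph{closure point} if $\zeta$ is inaccessible and $|\dP_\nu|<\zeta$ for all $\nu<\zeta$.
\begin{enumerate}
\item $\dP_\eta$ consists of the functions $p$ on $\eta$ such that each $p(\nu)$ is a $\dP_\nu$-name for an element of $\dot\dQ_\nu$ and $\supp(p):=\{\nu\;|\;p(\nu)\neq1\}$ is bounded in every closure point $\zeta\leq\eta$.
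\item $q\leq p$ if $q\uhr\nu\Vdash q(\nu)\leq p(\nu)$ for all $\nu$, and $q\uhr\nu\Vdash q(\nu)\leq_0p(\nu)$ for all but finitely many $\nu$.
\item $q\leq_0p$ if $q\uhr\nu\Vdash q(\nu)\leq_0p(\nu)$ for all $\nu$.
\end{enumerate}
\end{mydef}

As usual, names are taken from sets of representatives of least rank, and a condition is identified with its restriction to its support. Thus $\dP_\nu\subseteq\dP_\eta$ for $\nu\leq\eta$.

We will use the standard factorization of such iterations. If $G_\nu$ is $\dP_\nu$-generic, then in $V[G_\nu]$ the iterands with indices in $[\nu,\eta)$ form an iteration $\dP_{\nu,\eta}$ of the same kind, where we keep the original closure points above $\nu$. These exceed $|\dP_\nu|$, so the union of the possible supports of a name for an element of $\dP_{\nu,\eta}$ is bounded in each of them. Hence any such name can be \emph{mixed}, coordinate by coordinate, into the tail of a single condition of $\dP_\eta$. It follows that the natural map $\dP_\eta\to\dP_\nu*\dot\dP_{\nu,\eta}$ is an isomorphism for $\leq_0$, up to equivalence of conditions. It is a dense embedding for $\leq$, since the finite set of non-direct coordinates of a tail can be decided by extending in $\dP_\nu$. The lemmas of this section apply equally to the iterations $\dP_{\nu,\eta}$.

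For $\nu\leq\eta$, let
$$\dT(\nu,\eta):=\{p\in\dP_\eta\;|\;\supp(p)\subseteq[\nu,\eta)\},\quad\text{ordered by }\leq_0.$$
This is Laver's termspace forcing for the direct extension order of $\dP_{\nu,\eta}$, and $\dT(0,\eta)=(\dP_\eta,\leq_0)$. Part (3) of the next lemma is a variant of a projection due to Foreman \cite{Fo83}, which was adapted to Magidor iterations in \cite{Ja25}.

\begin{mylem}\label{Blocks}\hfill
\begin{enumerate}
\item Suppose that $\mu$ is regular, that all closure points above $\nu$ are at least $\mu$, and that $(\dot\dQ_\xi,\leq_0)$ is forced to be ${<}\,\mu$-directed closed for all $\xi\in[\nu,\eta)$. Then $\dT(\nu,\eta)$ is ${<}\,\mu$-directed closed.
\item If $\eta$ is a closure point in which the closure points are stationary, then $\dT(\nu,\eta)$ and $(\dP_\eta,\leq)$ are $\eta$-cc.
\item Let $(\eta_i)_{i<\theta}$ be increasing and continuous with limit $\eta$, where $\eta_0$ is the first stage of the iteration. Suppose that neither $\eta$ nor any $\eta_i$ with $i$ a limit is a closure point. Then concatenation is a surjective projection from the full support product $\prod_{i<\theta}\dT(\eta_i,\eta_{i+1})$ onto $(\dP_\eta,\leq_0)$.
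\end{enumerate}
\end{mylem}

\begin{proof}
(1) Let $Z$ be directed with $|Z|<\mu$. We define a lower bound $q$ recursively. If $\xi$ is in the support of no member of $Z$, put $q(\xi):=1$. Otherwise $q\uhr\xi$ forces that $\{p(\xi)\;|\;p\in Z\}$ is $\leq_0$-directed, and we let $q(\xi)$ name a $\leq_0$-lower bound. The assumption on closure points ensures that $q$ is a condition.

(2) Let $p_\zeta\in\dT(\nu,\eta)$ for $\zeta<\eta$. By Fodor's lemma, $p_\zeta\uhr\zeta$ is the same condition for stationarily many closure points $\zeta$. Choose two of them, $\zeta<\zeta'$, with $\supp(p_\zeta)\subseteq\zeta'$. The condition which follows $p_\zeta$ below $\zeta'$ and $p_{\zeta'}$ from $\zeta'$ on agrees with each of these on its support. As the iterands are rooted, it directly extends both. The case $\nu=0$ gives the statement about $(\dP_\eta,\leq)$.

(3) By the assumption on closure points, each concatenation is a condition. The map is clearly surjective and order-preserving. Let $t$ be the concatenation of $(t_i)_{i<\theta}$ and let $q\leq_0t$. For $\xi\in\supp(q)\cup\supp(t)$, let $t'(\xi)$ name $q(\xi)$ if $q\uhr\xi$ is in the generic filter, and $t(\xi)$ otherwise. Elsewhere put $t'(\xi):=1$. Every condition forces $t'(\xi)\leq_0t(\xi)$, so the $i$th block of $t'$ is below $t_i$. By induction on $\xi$ we have $t'\uhr\xi\leq_0q\uhr\xi$, so $t'\leq_0q$.
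\end{proof}

The usual proof that the Prikry property is iterable gives the following; compare \cite[Section 2]{Ja25}.

\begin{mylem}\label{IterBounding}
Let $(Y,\preceq)\in V$. If for all $\nu<\eta$ the iterand $\dot\dQ_\nu$ is forced to have the Prikry property and to be directly $(Y,\preceq)$-bounding, then $\dP_\eta$ is directly $(Y,\preceq)$-bounding.
\end{mylem}

\begin{proof}
Fix $p\in\dP_\eta$ and a name $\tau$ for an element of $Y$. For $\nu\leq\eta$, let $\phi_\nu$ be the following statement about the extension by $\dP_\nu$: there are $y\in Y$ and $r\leq_0p\uhr[\nu,\eta)$ in $\dP_{\nu,\eta}$ such that $r\Vdash\tau\preceq\check y$. Suppose that $\phi_0$ fails. We construct $q\leq_0p$ with $\supp(q)\subseteq\supp(p)$ such that $q\uhr\nu\Vdash\neg\phi_\nu$ for all $\nu\leq\eta$. This is absurd, because $\phi_\eta$ always holds.

For the successor step, work in an extension by $\dP_\nu$ whose generic filter contains $q\uhr\nu$. No $c\leq_0p(\nu)$ forces $\phi_{\nu+1}$. Indeed, if $c$ forced that $\dot y$ and $\dot r$ are witnesses, we could find $c'\leq_0c$ and $y\in Y$ with $c'\Vdash\dot y\preceq\check y$, and then $y$ and $(c',\dot r)$ would witness $\phi_\nu$. By the Prikry property, some $c\leq_0p(\nu)$ therefore forces $\neg\phi_{\nu+1}$, and we let $q(\nu)$ name it. If $\nu\notin\supp(p)$, then every condition directly extends $p(\nu)=1$. So $1$ itself forces $\neg\phi_{\nu+1}$, and we take $q(\nu):=1$.

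Now let $\nu$ be a limit, and suppose that some $r\leq q\uhr\nu$ forces $\phi_\nu$. We may assume that $r$ forces a specific $y$ and a name $\dot r'$ to be witnesses. Choose $\xi<\nu$ above the finitely many coordinates at which $r$ is not a direct extension of $p\uhr\nu$. Then $r\uhr\xi$ forces that $y$ and $(r\uhr[\xi,\nu))^\frown\dot r'$ witness $\phi_\xi$. This contradicts $r\uhr\xi\leq q\uhr\xi$.
\end{proof}

\section{A Magidor Product with Side Posets}

We now introduce our main poset. The following data are fixed in this section and the next.

\begin{myass}
$\theta<\mu$ are infinite regular cardinals. For each $i<\theta$ we are given an inaccessible cardinal $\lambda_i$, a regular cardinal $\sigma_i$, an ultrafilter $U_i$ on a set $X_i$, a function $h_i\colon X_i\to\lambda_i$ and a poset $\dT_i$ with a largest element, such that:
\begin{enumerate}
\item[(A1)] $\mu<\lambda_i<\sigma_i$, and $\sigma_k,|X_k|,|\dT_k|<\lambda_i$ for all $k<i$.
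\item[(A2)] $U_i$ is ${<}\,\lambda_i$-complete, and $h_i$ is not constant on any member of $U_i$.
\item[(A3)] $\dT_i$ is $\sigma_i$-cc, ${<}\,\mu$-directed closed, and ${<}\,\sigma_k$-closed for all $k<i$.
\end{enumerate}
We put $\delta:=\sup_{i<\theta}\lambda_i$.
\end{myass}

\begin{mydef}
A condition in $\dM$ is a function $p$ on $\theta$, together with a finite set $\stem(p)\subseteq\theta$, such that $p(i)\in\lambda_i\times\dT_i$ for $i\in\stem(p)$, while for $i\notin\stem(p)$, $p(i)$ is a function from a member of $U_i$ into $\dT_i$. We let $q\leq p$ if $\stem(q)\supseteq\stem(p)$ and the following hold for all $i<\theta$:
\begin{enumerate}
\item If $i\in\stem(p)$ and $p(i)=(\nu,t)$, then $q(i)=(\nu,t')$ for some $t'\leq t$.
\item If $i\in\stem(q)\smallsetminus\stem(p)$, then $q(i)=(h_i(x),t)$ for some $x\in\dom(p(i))$ and some $t\leq p(i)(x)$.
\item If $i\notin\stem(q)$, then $\dom(q(i))\subseteq\dom(p(i))$ and $q(i)(x)\leq p(i)(x)$ for all $x\in\dom(q(i))$.
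\end{enumerate}
We let $q\leq_0p$ if in addition $\stem(q)=\stem(p)$.
\end{mydef}

For $i\notin\stem(p)$ and $x\in\dom(p(i))$, let $p[i,x]$ be obtained from $p$ by replacing $p(i)$ with $(h_i(x),p(i)(x))$. Suppose that $q\leq p$. If $i\in\stem(q)$, then $q\leq p[i,x]$ for some $x$. If $i\notin\stem(q)$, then $q[i,x]\leq p[i,x]$ for all $x\in\dom(q(i))$. In particular, the conditions $p[i,x]$ are predense below $p$.

By taking lower bounds pointwise, we see that $(\dM,\leq_0)$ is ${<}\,\mu$-directed closed and that the \emph{upper parts} $p\uhr(i,\theta)$ are ${<}\,\sigma_i$-closed under $\leq_0$. By (A1), there are fewer than $\lambda_i$ \emph{lower parts} $p\uhr i$.

The set $X_i$ may be too large for a diagonalization of the upper parts over all $x\in X_i$. This is why a condition records only $h_i(x)$. The chain condition of $\dT_i$ then lets us argue as in Easton's lemma.

\begin{mylem}\label{Amalgamation}
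Let $p\in\dM$, $i\notin\stem(p)$ and $\mathcal P:=\{a\in\dM\;|\;\stem(a)=\stem(p)\cup\{i\}\}$. Suppose that a rule assigns to every sequence $(A_{\nu'})_{\nu'<\nu}$, where $\nu<\lambda_i$ and $A_{\nu'}\in[\mathcal P]^{<\sigma_i}$, a $\leq_0$-dense subset of $\mathcal P$. Then there are $q\leq_0p$ and a sequence $(A_\nu)_{\nu<\lambda_i}$ such that:
\begin{enumerate}
\item $A_\nu$ is an antichain of size ${<}\,\sigma_i$ contained in the dense set assigned to $(A_{\nu'})_{\nu'<\nu}$, and $a(i)\in\{\nu\}\times\dT_i$ for all $a\in A_\nu$.
\item For every $x\in\dom(q(i))$ there is $a\in A_{h_i(x)}$ with $q[i,x]\leq_0a$.
\end{enumerate}
\end{mylem}

\begin{proof}
For $a\in\mathcal P$, write $t_a$ for the second entry of $a(i)$. We build the sets $A_\nu$ in order, one element at a time, so that the upper parts of the chosen elements form a $\leq_0$-decreasing sequence below $p\uhr(i,\theta)$.

Suppose that we are building $A_\nu$, and let $u\leq_0p\uhr(i,\theta)$ be a lower bound of all upper parts chosen so far. If the $t_a$ for the elements $a$ already in $A_\nu$ form a maximal antichain of $\dT_i$, then $A_\nu$ is finished. Otherwise take $t\in\dT_i$ incompatible with all of them, and add to $A_\nu$ a direct extension of $(p\uhr i)^\frown(\nu,t)^\frown u$ which lies in the assigned dense set. Each $A_\nu$ is finished after fewer than $\sigma_i$ steps, because $\dT_i$ is $\sigma_i$-cc. Since $\lambda_i<\sigma_i$ and $\sigma_i$ is regular, the whole construction takes fewer than $\sigma_i$ steps. So the required lower bounds exist, and at the end there is a lower bound $u^*$ of all the upper parts.

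For $x\in\dom(p(i))$, choose $a_x\in A_{h_i(x)}$ and $f(x)\in\dT_i$ with $f(x)\leq t_{a_x},p(i)(x)$. There are $B\in U_i$ with $B\subseteq\dom(p(i))$ and a lower part $w$ such that $a_x\uhr i=w$ for all $x\in B$. Then $q:=w^\frown(f\uhr B)^\frown u^*$ is as required.
\end{proof}

\begin{mylem}\label{MBounding}
Let $(Y,\preceq)$ be a nonempty preorder and $p\in\dM$. Suppose that for all $i\notin\stem(p)$, every function from $X_i$ into $Y$ is bounded above on a member of $U_i$. Then $\dM$ is directly $(Y,\preceq)$-bounding below $p$.
\end{mylem}

\begin{proof}
Let $\tau$ name an element of $Y$, and let $E$ be the dense open set of conditions which force $\tau\preceq\check y$ for some $y\in Y$. The hypothesis passes to extensions of $p$, so it suffices to find a direct extension of $p$ in $E$. For finite $b\subseteq\theta$, let $N_b$ be the set of all $q$ such that $\stem(q)\cap b=\emptyset$ and no $r\leq q$ with $\stem(r)=\stem(q)\cup b$ lies in $E$. This set is closed under direct extensions.

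\begin{myclaim}
If $\stem(q)\supseteq\stem(p)$ and $\stem(q)\cap b=\emptyset$, then $q$ has a direct extension in $E\cup N_b$.
\end{myclaim}

\begin{proof}
We use induction on $|b|$, the case $b=\emptyset$ being trivial. Let $b=c\cup\{i\}$ with $i\notin c$. By the inductive hypothesis, $E\cup N_c$ is $\leq_0$-dense among the conditions with stem $\stem(q)\cup\{i\}$. Lemma \ref{Amalgamation} gives $r\leq_0q$ such that $r[i,x]\in E\cup N_c$ for all $x\in\dom(r(i))$. After shrinking $\dom(r(i))$, either all $r[i,x]$ lie in $N_c$ or all of them lie in $E$. In the first case $r\in N_b$. In the second case we shrink once more, so that a single $y\in Y$ satisfies $r[i,x]\Vdash\tau\preceq\check y$ for all $x$. By predensity, $r\in E$.
\end{proof}

Suppose that no direct extension of $p$ lies in $E$. There are only $\theta<\mu$ finite subsets of $\theta$. So the Claim and the closure of $\leq_0$ give $q\leq_0p$ which lies in $N_b$ for every finite $b$ disjoint from $\stem(p)$. Then no extension of $q$ lies in $E$, which contradicts density.
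\end{proof}

\begin{mylem}\label{MSuitable}
$\dM$ is $\mu$-suitable and directly $(\delta^+,\leq)$-bounding.
\end{mylem}

\begin{proof}
Lemma \ref{MBounding} applies to $(\mu,=)$ because $\mu<\lambda_i$, and to $(\delta^+,\leq)$ because $|X_i|<\delta$. Now let $\rho\geq\mu$ be regular. If $\rho<\lambda_i$ or $\rho>|X_i|$, then every function from $X_i$ into $\rho$ is bounded on a member of $U_i$. By (A1), this leaves out at most one $i$, and the conditions with that $i$ in their stem are dense. Below them $\dM$ is directly $(\rho,\leq)$-bounding, so they force $\cf(\check\rho)\geq\check\mu$ by Lemma \ref{Preservation} (2).
\end{proof}

A generic filter for $\dM$ induces a generic filter for each $\dT_i$. We need one for their full support product. The following property provides it, and it takes over the role played by the Laver-ideal property in \cite{Ja25}.

\begin{mydef}
Let $\dT$ be a poset with largest element $1$, and let $j$ be the ultrapower map of a countably complete ultrafilter $U$. We call $\dT$ \emph{$U$-liftable} if there are $m\in j(\dT)$ and a projection $\pi\colon\{r\in j(\dT)\;|\;r\leq m\}\to\dT$ such that $\pi(m)=1$ and
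$$r\leq j(\pi(r))\quad\text{for all }r\leq m.$$
\end{mydef}

In other words, $m$ is a master condition: a generic filter for $j(\dT)$ containing $m$ induces a generic filter for $\dT$ through which $j$ lifts.

\begin{mylem}\label{AddsGeneric}
Suppose that each $\dT_i$ is $U_i$-liftable, and let $\dT:=\prod_{i<\theta}\dT_i$ with full support. For every $t^*\in\dT$, some $p\in\dM$ forces that there is a filter on $\dT$ which contains $t^*$ and is generic over the ground model.
\end{mylem}

\begin{proof}
Let $m_i$ and $\pi_i$ witness liftability, and write $[f]$ for the element of the ultrapower by $U_i$ represented by $f$. Let $D$ be the set of all $p\in\dM$ such that for every $i\notin\stem(p)$,
$$[p(i)]\leq m_i\qquad\text{and}\qquad p(i)(x)\leq\pi_i([p(i)])\text{ for all }x\in\dom(p(i)).$$
If $p$ meets the first requirement, then by liftability and {\L}o\'s's theorem the second holds for $U_i$-almost all $x$. So we obtain an element of $D$ merely by shrinking domains. Hence there is $p_0\in D$ with empty stem such that $[p_0(i)]=m_i$ for all $i$, and $D$ is dense below $p_0$.

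Define $\Pi\colon D\to\dT$ as follows. For $i\notin\stem(p)$ let $\Pi(p)(i):=\pi_i([p(i)])$, and for $i\in\stem(p)$ let $\Pi(p)(i)$ be the second entry of $p(i)$. Then $\Pi(p_0)=1$. We check that $\Pi$ is a projection.

Let $q\leq p$ be in $D$. If $i\in\stem(q)\smallsetminus\stem(p)$, then for some $x$ we have
$$\Pi(q)(i)\leq p(i)(x)\leq\pi_i([p(i)])=\Pi(p)(i).$$
At the other coordinates the inequality is clear. So $\Pi$ preserves the order.

Next let $p\in D$ and $t\leq\Pi(p)$. For $i\in\stem(p)$, replace the second entry of $p(i)$ by $t(i)$. For $i\notin\stem(p)$, choose $r\leq[p(i)]$ with $\pi_i(r)\leq t(i)$, and replace $p(i)$ by a function which represents $r$ and lies pointwise below $p(i)$. After shrinking domains we have $q\leq_0p$ in $D$ with $\Pi(q)\leq t$.

In particular, there is $p\leq p_0$ in $D$ with $\Pi(p)\leq t^*$. If $K$ is $\dM$-generic and contains $p$, then $\Pi[K\cap D]$ generates the required filter.
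\end{proof}

\section{Collapsing the Successor without Approachability}

We keep the Assumption of Section 3 and let
$$\dS:=\dM*\dot\Coll(\check\mu,\check\delta^+),$$
where $(q,\dot e)\leq_0(p,\dot c)$ if $q\leq_0p$ and $q\Vdash\dot e\leq\dot c$. Throughout, $\delta^+$ denotes the successor of $\delta$ in the ground model.

Given a condition $(p,\dot c)$ and an $\dS$-name for an ordinal, we can strengthen $\dot c$ so as to reduce that name to an $\dM$-name. Together with Lemma \ref{MSuitable} and the closure of the collapse, this shows that $\dS$ is $\mu$-suitable and directly $(\delta^+,\leq)$-bounding. In particular, $\dS$ forces $\cf(\delta^+)=\mu$.

The next theorem is the version for $\dS$ of the non-covering theorems in \cite[Section 4]{Ja25} and \cite{JP25}. The idea of making one value of a name reveal a Prikry point comes from \cite{JL25} and goes back to Levine \cite{Le23}.

\begin{mysen}\label{NonCovering}
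Let $\dot F$ be an $\dS$-name for an unbounded function from $\mu$ into $\delta^+$, let $s\in\dS$ and let $\rho<\delta$. Then there are $s'\leq_0s$ and $\xi<\mu$ such that $s'$ forces that $\dot F[\xi]$ is not contained in any ground model set of size at most $\rho$.
\end{mysen}

We first derive the consequence that we need.

\begin{mysen}\label{NoApproach}
Let $d\colon[\delta^+]^2\to\theta$ be a normal coloring. Then $\dS$ forces that $\delta^+$ is not $d$-approachable.
\end{mysen}

\begin{proof}
Otherwise there are $k<\theta$, a name $\dot F$ for an increasing unbounded function from $\mu$ into $\delta^+$, and a condition $s$ forcing that $d$ is bounded by $k$ on the range of $\dot F$. Let $\rho:=\sup_\beta|D_k(\beta)|<\delta$. For every $\xi<\mu$, $s$ forces $\dot F[\xi]\subseteq D_k(\dot F(\xi))$, and the latter is a ground model set of size at most $\rho$. This contradicts Theorem \ref{NonCovering}.
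\end{proof}

\begin{proof}[Proof of Theorem \ref{NonCovering}]
We begin with a single coordinate.

\begin{myclaim}
Let $(p,\dot c)\in\dS$ and $i\notin\stem(p)$. There are $(q,\dot e)\leq_0(p,\dot c)$, $\xi<\mu$ and pairwise disjoint sets $J_\nu\subseteq\delta^+$, for $\nu<\lambda_i$, such that
$$(q[i,x],\dot e)\Vdash\dot F(\xi)\in\check J_{h_i(x)}\quad\text{for all }x\in\dom(q(i)).$$
\end{myclaim}

\begin{proof}
Let $\mathcal P$ be as in Lemma \ref{Amalgamation}. For $\eta<\delta^+$, let $E_\eta$ be the set of $a\in\mathcal P$ for which there are $\dot e_a$, $\xi_a<\mu$ and $\zeta_a<\delta^+$ such that
$$a\Vdash\dot e_a\leq\dot c\qquad\text{and}\qquad(a,\dot e_a)\Vdash\eta\leq\dot F(\xi_a)<\zeta_a.$$
Fix such witnesses for each $\eta$ and each $a\in E_\eta$. The set $E_\eta$ is $\leq_0$-dense in $\mathcal P$: by direct extensions in $\dS$, we can first decide the least $\xi$ with $\dot F(\xi)\geq\eta$ and then bound $\dot F(\xi)$.

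Apply Lemma \ref{Amalgamation} with the following rule. At step $\nu$ we use $E_{\eta_\nu}$, where $\eta_\nu$ is the supremum of the $\zeta_a$ for $a\in A_{\nu'}$, $\nu'<\nu$. Here the witnesses for $a\in A_{\nu'}$ are those belonging to $\eta_{\nu'}$. Fewer than $\sigma_i$ ordinals are involved, so $\eta_\nu<\delta^+$. We obtain $q\leq_0p$ and $(A_\nu)_{\nu<\lambda_i}$, and we put $J_\nu:=[\eta_\nu,\eta_{\nu+1})$.

The set $\bigcup_\nu A_\nu$ is an antichain in $\dM$. Let $\dot e$ name $\dot e_a$ if a member $a$ of this antichain is in the generic filter, and $\dot c$ if none is. Then $(q,\dot e)\leq_0(p,\dot c)$. For $x\in\dom(q(i))$ there is $a_x\in A_{h_i(x)}$ with $q[i,x]\leq a_x$, and so $(q[i,x],\dot e)\Vdash\dot F(\xi_{a_x})\in\check J_{h_i(x)}$. Since $\mu<\lambda_i$, we can shrink $\dom(q(i))$ so that $\xi_{a_x}$ does not depend on $x$.
\end{proof}

Choose distinct $i_n<\theta$, for $n<\omega$, which are outside the stem of $s$ and satisfy $\lambda_{i_n}>\rho$. Applying the Claim to these coordinates in turn, we get a $\leq_0$-decreasing sequence $(q_n,\dot e_n)_{n<\omega}$ below $s$, ordinals $\xi_n<\mu$ and sets $J^n_\nu$. Let $s'$ be a $\leq_0$-lower bound of this sequence, and let $\xi<\mu$ be above all $\xi_n$.

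Suppose that $(r,\dot e)\leq s'$ forces $\dot F[\xi]\subseteq\check Z$, where $|Z|\leq\rho$. Since $\stem(r)$ is finite, there is $n$ such that $i:=i_n\notin\stem(r)$. The set $Z$ meets $J^n_\nu$ for fewer than $\lambda_i$ many $\nu$. By (A2), there is $x\in\dom(r(i))$ with $Z\cap J^n_{h_i(x)}=\emptyset$. But $(r[i,x],\dot e)$ extends both $(r,\dot e)$ and $(q_n[i,x],\dot e_n)$, so it forces that $\dot F(\xi_n)$ lies in this empty set.
\end{proof}

\section{The Class Iteration}

Assume from now on that there is a proper class of supercompact cardinals. We may also assume global choice, since it can be forced without adding sets. Fix an increasing continuous sequence $(\kappa_\alpha)_{\alpha\in\On}$ such that $\kappa_0=\omega_1$ and every $\kappa_{\alpha+1}$ is supercompact, and fix a Laver function $l_\alpha$ for $\kappa_{\alpha+1}$. Let $\mu_\alpha:=\kappa_\alpha$ if $\kappa_\alpha$ is regular, and $\mu_\alpha:=\kappa_\alpha^+$ otherwise.

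\begin{mydef}\label{MainIteration}
Let $(\dP_\nu,\dot\dQ_\nu)_{\nu\in\On}$ be the following Easton-support Magidor iteration. For $\nu<\omega_1$ the iterand is trivial. Let $\kappa_\alpha\leq\nu<\kappa_{\alpha+1}$.
\begin{itemize}
\item[Case 1:] If $\nu>\kappa_\alpha$ is a closure point and $l_\alpha(\nu)$ is a $\dP_\nu$-name for a rooted $\mu_\alpha$-suitable double poset, then $\dot\dQ_\nu:=l_\alpha(\nu)$.
\item[Case 2:] Otherwise, $\dot\dQ_\nu$ names $\Coll(\mu_\alpha,\nu+|\dP_\nu|)$, where $|\dP_\nu|$ is computed in $V$.
\end{itemize}
Should $\mu_\alpha$ fail to be regular after forcing with $\dP_\nu$, the iterand is taken to be trivial; we will see that this never happens. Let $\dP:=\bigcup_\nu\dP_\nu$.
\end{mydef}

Let $G$ be $\dP$-generic and $G_\nu:=G\cap\dP_\nu$. By induction, $\dP_\nu\in V_{\kappa_{\alpha+1}}$ for all $\nu<\kappa_{\alpha+1}$. Thus $\kappa_{\alpha+1}$ is a closure point in which the closure points are stationary, and $\dP_{\kappa_{\alpha+1}}$ is a $\kappa_{\alpha+1}$-cc poset of size $\kappa_{\alpha+1}$. We will use the following two observations.
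\begin{enumerate}
\item[(a)] If $\kappa_\alpha\leq\nu\leq\eta$ and $\mu_\alpha$ is regular in $V[G_\nu]$, then $\dP_{\nu,\eta}$ is $\mu_\alpha$-Prikry in $V[G_\nu]$. This follows from Lemma \ref{Blocks} (1) and Lemma \ref{IterBounding}.
\item[(b)] If $\rho$ is regular in $V$ and $|\dP_{\xi+1}|<\rho$ for all $\xi\in[\nu,\eta)$, then $\dP_{\nu,\eta}$ is directly $(\rho,\leq)$-bounding in $V[G_\nu]$. Indeed, the possible values of a $\dP_{\xi+1}$-name for an ordinal below $\rho$ are bounded in $\rho$, so Lemma \ref{IterBounding} applies.
\end{enumerate}

\begin{mylem}\label{Cofinalities}
Let $\rho\geq\kappa_\alpha$ be regular in $V$.
\begin{enumerate}
\item In $V[G_{\kappa_\alpha}]$ we have $\cf(\rho)\geq\mu_\alpha$. Consequently, $\mu_\alpha$ is regular in $V[G_\nu]$ for all $\nu\geq\kappa_\alpha$, and the conclusion of {\rm(a)} always holds.
\item If $\rho<\kappa_{\alpha+1}$, then $\cf(\rho)=|\rho|=\mu_\alpha$ in $V[G_\eta]$ for all $\eta\geq\kappa_{\alpha+1}$.
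\end{enumerate}
\end{mylem}

\begin{proof}
(1) The second sentence follows from the first, applied to $\rho=\mu_\alpha$, by (a) and Lemma \ref{Preservation} (1). We prove the first by induction on $\alpha$. It is trivial for $\alpha=0$, and for successors it follows from the chain condition. Let $\alpha$ be a limit and $\beta<\alpha$. In $V[G_{\kappa_\beta}]$, $\rho$ is regular, and $\dP_{\kappa_\beta,\kappa_\alpha}$ is $\mu_\beta$-Prikry and directly $(\rho,\leq)$-bounding by (a) and (b). So Lemma \ref{Preservation} (2) gives $\cf(\rho)\geq\mu_\beta$ in $V[G_{\kappa_\alpha}]$. As $\beta$ was arbitrary, this cofinality is at least $\kappa_\alpha$. It is a regular cardinal of $V$, so it is at least $\mu_\alpha$.

(2) Let $\nu\geq\kappa_\alpha$ be least with $|\dP_{\nu+1}|\geq\rho$. Then $\nu<\kappa_{\alpha+1}$. By (1), (b) and Lemma \ref{Preservation} (2), $\cf(\rho)\geq\mu_\alpha$ in $V[G_\nu]$. This persists in $V[G_{\nu+1}]$, because the iterand at $\nu$ is $\mu_\alpha$-suitable. The iterand at $\nu+1$ is a ${<}\,\mu_\alpha$-closed collapse of $\rho$ to $\mu_\alpha$. So $\cf(\rho)=|\rho|=\mu_\alpha$ in $V[G_{\nu+2}]$, and $\mu_\alpha$ stays regular from then on.
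\end{proof}

Recall that a class forcing is \emph{pretame} if for every condition $p$ and every set-length sequence $(D_\iota)_{\iota<\xi}$ of dense classes there are $q\leq p$ and a sequence of sets $d_\iota\subseteq D_\iota$, each predense below $q$. Pretame forcings satisfy the forcing theorem and preserve all axioms of $\ZFC$ except possibly Power Set \cite[Section 2.2]{Fr00}.

\begin{mylem}\label{Cardinals}
$V[G]=\bigcup_\eta V[G_\eta]$ satisfies $\ZFC+\GCH$. Its uncountable regular cardinals are the $\mu_\alpha$, and its singular cardinals are those $\kappa_\gamma$ which are singular in $V$.
\end{mylem}

\begin{proof}
To check pretameness, fix $p$ and $(D_\iota)_{\iota<\xi}$. We construct an increasing continuous sequence $(\eta_\iota)_{\iota\leq\xi}$ with $\eta_0>\xi$, and conditions $p_\iota\in\dP_{\eta_\iota}$ which end-extend one another, starting with $p_0=p$. At a limit $\iota$ we take the union, which is a condition because $\eta_\iota$ is singular. Given $p_\iota$, choose a set $d_\iota\subseteq D_\iota$ such that the restrictions $r\uhr\eta_\iota$, for $r\in d_\iota$, are distinct and form a maximal antichain of $\dP_{\eta_\iota}$ below $p_\iota$. Choose $\eta_{\iota+1}>\eta_\iota$ with $d_\iota\subseteq\dP_{\eta_{\iota+1}}$. Mix the tails of the members of $d_\iota$ along this antichain, and append the result to $p_\iota$. Then $d_\iota$ is predense below the resulting condition $p_{\iota+1}$. Since the iterands are rooted, $p_\xi$ extends every $p_\iota$, as required.

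By (a), all bounded subsets of $\mu_\alpha$ in $V[G]$ lie in $V[G_{\kappa_\alpha}]$. So Power Set holds. The description of the cardinals follows from Lemma \ref{Cofinalities}, which also shows that $\kappa_{\alpha+1}$ becomes $\mu_\alpha^+$.

All subsets of $\mu_\alpha$ lie in $V[G_{\kappa_{\alpha+1}}]$, where there are $\kappa_{\alpha+1}$ of them by the chain condition. Every other infinite cardinal $\chi$ of $V[G]$ is $\omega$ or a singular $\kappa_\alpha$, so $\chi^+=\mu_\alpha$ for some $\alpha$ which is zero or a limit. All subsets of $\chi$ lie in $V[G_{\kappa_\alpha}]$, where there are fewer than $\kappa_{\alpha+1}$ of them. Hence $2^\chi=\mu_\alpha$ in $V[G]$.
\end{proof}

We now show that blocks of the iteration are liftable. The point is that a block which contains a supercompact cardinal $\lambda$ in its interior can guess its own upper part at stage $\lambda$.

\begin{mylem}\label{Liftable}
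Let $\kappa:=\kappa_{\alpha+1}$, let $\beta\geq\alpha+1$, and let $\beta'\geq\beta+2$ be a successor ordinal. Put $\lambda:=\kappa_{\beta+1}$ and $\sigma:=\kappa_{\beta'}$. In $V_1:=V[G_\kappa]$, let $\dT:=\dT(\kappa_\beta,\sigma)$, computed for the iteration $\dP_{\kappa,\sigma}$. Then the following hold in $V_1$:
\begin{enumerate}
\item $\dT$ is ${<}\,\mu_\beta$-directed closed, $\sigma$-cc and of size at most $\sigma$.
\item There are a set $X$ with $|X|<\kappa_{\beta'+1}$, a ${<}\,\lambda$-complete ultrafilter $U$ on $X$, and a function $h\colon X\to\lambda$ which is not constant on any member of $U$, such that $\dT$ is $U$-liftable.
\end{enumerate}
\end{mylem}

\begin{proof}
Part (1) follows from Lemma \ref{Blocks}. For (2), let $\dot\dC\in V$ be a $\dP_\lambda$-name for the ordinary poset $(\dP_{\lambda,\sigma},\leq_0)$. It is forced to be rooted and ${<}\,\lambda$-directed closed, and hence $\mu_\beta$-suitable. Choose a cardinal $\chi\in(\sigma,\kappa_{\beta'+1})$ with $\dP_\sigma,\dot\dC\in H(\chi)$. In $V$, choose a normal fine measure on $X:=[\chi]^{<\lambda}$ whose ultrapower map $j\colon V\to M$ satisfies $j(l_\beta)(\lambda)=\dot\dC$. In $V_1$ this measure generates an ultrafilter $U$ with ultrapower map $j\colon V_1\to M_1:=M[G_\kappa]$. The function $h(x):=\sup(x\cap\lambda)$ represents $\lambda$, so it is not constant on any member of $U$.

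In $M$, the iteration $j(\dP_\sigma)$ begins with $\dP_\lambda$, and $\lambda$ is a closure point between $\kappa_\beta$ and $j(\lambda)$. So Case 1 of Definition \ref{MainIteration} applies there, and the iterand at $\lambda$ is $\dot\dC$.

By factorization, we may write the conditions of $\dT$ as pairs $(t_0,\dot t_1)$, where $t_0\in\dT(\kappa_\beta,\lambda)$ and $\dot t_1$ is a $\dP_{\kappa,\lambda}$-name for an element of $\dP_{\lambda,\sigma}$. Similarly, we write the conditions of $j(\dT)$ as quadruples $(r_0,\dot r_1,\dot r_2,\dot r_3)$, whose entries correspond to
$$[\kappa_\beta,\lambda),\qquad\{\lambda\},\qquad(\lambda,j(\lambda)),\qquad[j(\lambda),j(\sigma)).$$
Thus $(r_0,\dot r_1)$ is a condition of $\dT$. Since $j$ fixes every condition of $\dP_{\kappa,\lambda}$, we have $j(t_0,\dot t_1)=(t_0,1,1,j(\dot t_1))$.

Consider an extension of $M_1$ by $j(\dP_{\kappa,\lambda})$, and let $K$ be the generic filter added at stage $\lambda$. Let $Z$ be the set of interpretations of the names $j(\dot c)$, where $\dot c$ ranges over the $\dP_{\kappa,\lambda}$-names for elements of $\dP_{\lambda,\sigma}$ whose interpretation lies in $K$. By the closure of $M_1$, the set $Z$ belongs to this extension and has size ${<}\,j(\lambda)$ there. It is $\leq_0$-directed, because $K$ is $\leq_0$-directed and $j$ fixes the conditions of $\dP_{\kappa,\lambda}$ which force the relevant inequalities. The direct extension order of $j(\dP_{\lambda,\sigma})$ is ${<}\,j(\lambda)$-directed closed, so $Z$ has a $\leq_0$-lower bound. Let $\dot m\in M_1$ be a name for one, and define
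$$m:=(1,1,1,\dot m),\qquad\pi(r_0,\dot r_1,\dot r_2,\dot r_3):=(r_0,\dot r_1).$$

Then $\pi(m)=1$, and $\pi$ preserves the order, because $\dot\dC$ is ordered by $\leq_0$. Let $r=(r_0,\dot r_1,\dot r_2,\dot r_3)\leq_0m$. If $(t_0,\dot t_1)\leq_0\pi(r)$, then $(t_0,\dot t_1,\dot r_2,\dot r_3)$ is a direct extension of $r$ which $\pi$ maps to $(t_0,\dot t_1)$. So $\pi$ is a projection. Finally, $(r_0,\dot r_1,\dot r_2)$ forces $\dot r_1\in K$, and so it forces $\dot r_3\leq_0\dot m\leq_0j(\dot r_1)$. As the iterands are rooted, it follows that
$$r\leq_0(r_0,1,1,j(\dot r_1))=j(\pi(r)).\qedhere$$
\end{proof}

\section{Non-approachable Points of Every Cofinality}

It remains to combine Sections 3 and 4 with Lemma \ref{Liftable}. The use of a master condition for the direct extension order follows \cite[Section 6]{Ja25}.

\begin{mysen}\label{Stationary}
Let $\alpha<\gamma$, where $\gamma$ is a limit ordinal, and put $\mu:=\mu_\alpha$, $\kappa:=\kappa_{\alpha+1}$ and $\delta:=\kappa_\gamma$. Work in $V_1:=V[G_\kappa]$ and suppose that $\theta:=\cf(\delta)<\mu$. Let $d\colon[\delta^+]^2\to\theta$ be normal and subadditive, and let
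$$S:=\{\xi\in E^{\delta^+}_\mu\;|\;\xi\text{ is not }d\text{-approachable}\}.$$
Then $\dP_{\kappa,\delta}$ forces that $\check S$ is stationary in $\delta^+$.
\end{mysen}

\begin{proof}
By the $\kappa$-cc of $\dP_\kappa$, $\delta$ is singular in $V$ and $\delta^+=\mu_\gamma$. This cardinal remains regular in $V[G_\delta]$ by Lemma \ref{Cofinalities}. Let $p\in\dP_{\kappa,\delta}$ force that $\dot C$ is club in $\delta^+$. We will find an extension of $p$ which forces that $\dot C$ meets $S$.

\begin{myclaim}
In $V_1$ there are a $\mu$-suitable double poset $\dS$ and a condition $s\in\dS$ forcing the following:
\begin{enumerate}
\item $(\delta^+)^{V_1}$ has cofinality $\mu$ and is not $d$-approachable.
\item There is a filter $H$ on $(\dP_{\kappa,\delta},\leq_0)$ which contains $p$ and is generic over $V_1$.
\end{enumerate}
\end{myclaim}

\begin{proof}
We have $\cf(\gamma)=\theta$. Choose an increasing continuous sequence $(\beta_i)_{i<\theta}$ with limit $\gamma$ such that $\beta_0=\alpha+1$ and each $\beta_{i+1}$ is a successor ordinal which is at least $\beta_i+2$. Put
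$$\lambda_i:=\kappa_{\beta_i+1},\qquad\sigma_i:=\kappa_{\beta_{i+1}},\qquad\dT_i:=\dT(\kappa_{\beta_i},\sigma_i),$$
and let $X_i$, $U_i$ and $h_i$ be given by Lemma \ref{Liftable}. These data satisfy the Assumption of Section 3. For (A1), note that $\sigma_i,|X_i|,|\dT_i|<\kappa_{\beta_{i+1}+1}=\lambda_{i+1}$. For (A3), note that $\mu_{\beta_i}>\mu$ and that $\mu_{\beta_i}\geq\sigma_k$ for $k<i$. Also $\sup_i\lambda_i=\delta$.

Let $\dS$ be the poset of Section 4. It is $\mu$-suitable, and it forces (1) by Theorem \ref{NoApproach}. Both $\delta$ and the $\kappa_{\beta_i}$ with $i$ a limit have cofinality at most $\theta$ in $V_1$, so they are not closure points. By Lemma \ref{Blocks} (3), there is a surjective projection from $\prod_{i<\theta}\dT_i$ onto $(\dP_{\kappa,\delta},\leq_0)$. Applying Lemma \ref{AddsGeneric} to a preimage of $p$, we get a condition which forces (2).
\end{proof}

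Adjoin a root to $\dS$. In $V$, choose a $\dP_\kappa$-name $\dot\dS$ which $G_\kappa$ interprets as $\dS$ and which every condition forces to be rooted and $\mu$-suitable. Let $\chi$ be a regular cardinal so large that $H(\chi)$ contains $\dP_\delta$, $\dot\dS$ and the first few iterated power sets of their transitive closures. Let $j\colon V\to M$ be a $\chi$-supercompactness embedding with critical point $\kappa$ and $j(l_\alpha)(\kappa)=\dot\dS$. The $\mu$-suitability of a poset has to be checked only at regular cardinals up to its size. So, by the closure of $M$, $\dot\dS$ is a name for a $\mu$-suitable poset in $M$ too, and the Claim holds in $M[G_\kappa]$. It follows that the iterand of $j(\dP_\kappa)$ at stage $\kappa$ is $\dot\dS$.

By forcing over $V_1$, choose a generic filter $G^*$ for $j(\dP_\kappa)$ which extends $G_\kappa$ and whose component $K$ at stage $\kappa$ contains $s$. Lift the embedding to $j\colon V_1\to M[G^*]$. We continue to write $\delta^+$ for $(\delta^+)^{V_1}$. Statements (1) and (2) of the Claim hold in $M[G_\kappa][K]$. By (a), applied in $M$, the rest of $j(\dP_\kappa)$ is $\mu$-Prikry in that model. So Lemma \ref{Preservation} (4) shows that (1) still holds in $M[G^*]$.

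Let $\xi^*:=\sup j[\delta^+]$. Since $j\uhr\delta^+\in M$, we have $\xi^*<j(\delta^+)$, and $\cf(\xi^*)=\mu=j(\mu)$ in $M[G^*]$. Suppose that $\xi^*$ were $j(d)$-approachable in $M[G^*]$. By Lemma \ref{Colorings} (2), $j(d)$ would be bounded on an unbounded subset of $j[\delta^+]$. Since $j(d)(j(\eta),j(\zeta))=d(\eta,\zeta)$ for all $\eta<\zeta<\delta^+$, the preimage of this set would witness that $\delta^+$ is $d$-approachable in $M[G^*]$. We conclude that $\xi^*\in j(S)$.

The set $j[H]$ belongs to $M[G^*]$, because it can be computed from $H$, $G^*$ and $j\uhr\dP_\delta\in M$. It is a $\leq_0$-directed subset of $j(\dP_{\kappa,\delta})$ of size ${<}\,j(\kappa)$. As $\dP_{\kappa,\delta}$ is $\kappa$-Prikry in $V_1$, $j[H]$ has a $\leq_0$-lower bound $p^*$. In particular, $p^*\leq j(p)$.

By (b), $\dP_{\kappa,\delta}$ is directly $(\delta^+,\leq)$-bounding in $V_1$. So for each $\eta<\delta^+$, the conditions which force $\dot C\cap[\eta,\zeta]\neq\emptyset$ for some specific $\zeta<\delta^+$ are $\leq_0$-dense below $p$, and $H$ contains one of them. Hence $p^*$ forces that $j(\dot C)$ is unbounded in $\xi^*$, and therefore that $\xi^*\in j(\dot C)$. By elementarity, there are $p'\leq p$ and $\xi\in S$ such that $p'\Vdash\check\xi\in\dot C$.
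\end{proof}

\begin{proof}[Proof of the Theorem]
By Lemma \ref{Cardinals}, $V[G]$ satisfies $\ZFC+\GCH$. In $V[G]$, let $\delta$ be singular, let $\theta:=\cf(\delta)$ and let $\mu\in(\theta,\delta)$ be regular. Then $\mu=\mu_\alpha$ and $\delta=\kappa_\gamma$ for some limit ordinal $\gamma>\alpha$, and $\delta^+=\mu_\gamma$. Put $\kappa:=\kappa_{\alpha+1}$ and $V_1:=V[G_\kappa]$.

By Lemma \ref{Cofinalities} (2), every regular cardinal of $V$ which is at least $\kappa_\alpha$ has cofinality at least $\mu$ in $V[G]$. Therefore $\cf^V(\delta)<\kappa_\alpha$. Since $V_1$ and $V[G]$ have the same bounded subsets of $\kappa$, it follows that $\cf(\delta)=\theta$ already in $V_1$.

In $V_1$, choose a normal subadditive coloring $d\colon[\delta^+]^2\to\theta$ and define $S$ as in Theorem \ref{Stationary}. Then $S$ is stationary in $V[G_\delta]$. Each $\dP_{\delta,\eta}$ is $\delta^+$-Prikry in $V[G_\delta]$, so $S$ is stationary in $V[G]$ by Lemma \ref{Preservation} (3). Each $\dP_{\kappa,\eta}$ is $\mu$-Prikry in $V_1$, so by Lemma \ref{Preservation} (4) the elements of $S$ have cofinality $\mu$ and are not $d$-approachable in $V[G]$. Since $\delta$ is a strong limit in $V[G]$, Lemma \ref{Colorings} (3) shows that $E^{\delta^+}_\mu\notin I[\delta^+]$.
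\end{proof}

\begin{proof}[Proof of the Corollary]
Suppose that $|\xi|^{<\mu}<\lambda$ for all $\xi<\lambda$, and enumerate $[\lambda]^{<\mu}$ in order-type $\lambda$. For club many $\gamma<\lambda$, every bounded subset of $\gamma$ of size ${<}\,\mu$ is enumerated before stage $\gamma$. So $E^\lambda_\mu\in I[\lambda]$. Under $\GCH$, the hypothesis fails only if $\lambda=\delta^+$ for a singular $\delta$ with $\cf(\delta)<\mu<\delta$, and then the Theorem applies.
\end{proof}

\begin{mybem}
The Theorem includes inaccessible $\mu$: if $\gamma$ is a limit ordinal and $\kappa_\gamma$ is inaccessible in $V$, then it is inaccessible in $V[G]$. On the other hand, no model of the conclusion has a weakly compact cardinal. Indeed, let $\mu$ be weakly compact, let $\delta>\mu$ be a strong limit of countable cofinality, and let $d$ be a normal subadditive coloring on $\delta^+$. The relation $\mu\to(\mu)^2_\omega$ makes every point of cofinality $\mu$ $d$-approachable, and the set of $d$-approachable points belongs to $I[\delta^+]$ by \cite[Corollary 3.35]{Ei10}.
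\end{mybem}

\begin{mybem}
By the Corollary, $\AP_\nu$ holds in our model exactly when $\nu$ is regular, and $\GCH$ permits no further failure. We do not settle whether $\AP_\nu$ can fail for every uncountable cardinal $\nu$. Since $2^\delta=\delta^+$ implies $\AP_{\delta^+}$, this would require the Singular Cardinal Hypothesis to fail at every singular strong limit cardinal.
\end{mybem}

\end{document}
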